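# A short proof of curve separation, and universal geometric coefficients for every marked surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading reduced two problems about cluster algebras from marked surfaces, finding the rational part of the mutation fan and finding universal geometric coefficients, to the Curve Separation Property and the stronger Null Tangle Property. He proved the first by a long case analysis that omits once-punctured closed surfaces. The second has been known only for a few small surfaces. We give one short argument that proves the first property for all marked surfaces, and the second for all but the two surfaces where it is known to fail.

## 1. Results

Let $(S,M)$ be a marked surface and $\mathcal T$ its set of tagged triangulations. If $S$ is closed with exactly one puncture, $\mathcal T$ contains only the triangulations with all tags plain. Each $T\in\mathcal T$ has an exchange matrix $B(T)$, and each allowable curve $\lambda$ has a vector of shear coordinates $\mathbf b(T,\lambda)=(b_\gamma(T,\lambda))_{\gamma\in T}$. Section 2 recalls the definitions we use.

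A *weighting* is a finitely supported real function $w$ on the allowable curves. Put $\mathbf b(T,w)=\sum_\lambda w(\lambda)\mathbf b(T,\lambda)$. Two curves $\lambda,\nu$ are *separated* if $b_\gamma(T,\lambda)\,b_\gamma(T,\nu)<0$ for some $T\in\mathcal T$ and $\gamma\in T$. Reading [R2] introduced two properties of $(S,M)$.

- **Curve Separation Property:** any two incompatible allowable curves are separated.
- **Null Tangle Property:** an integer weighting $w$ with $\mathbf b(T,w)=0$ for all $T\in\mathcal T$ is zero.

**Theorem 1.** *Let $(S,M)$ be any marked surface, and let $T_0\in\mathcal T$.*

(a) *$(S,M)$ has the Curve Separation Property.*

(b) *$(S,M)$ has the Null Tangle Property, unless it is the unpunctured quadrilateral or the once-punctured digon.*

(c) *For $R=\mathbb Z$ or $\mathbb Q$, the vectors $\mathbf b(T_0,\lambda)$ of the allowable curves form a positive $R$-basis for $B(T_0)$. They are therefore universal geometric coefficients over $R$.*

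(d) *The cones spanned by the shear vectors of pairwise compatible allowable curves form a simplicial fan, which is the rational part of the mutation fan of $B(T_0)$.*

All four parts come from one statement. Write $[a]_+=\max(a,0)$. Call a weighting $w$ *balanced* if
$$\sum_\lambda w(\lambda)\,[\pm b_\gamma(T,\lambda)]_+=0$$
for both signs, all $T\in\mathcal T$ and all $\gamma\in T$.

**Theorem 2.** *On every marked surface, every balanced weighting is zero.*

### Previous results

Reading proved (a) and (d) for all surfaces except the once-punctured closed ones [R2, Theorems 6.1 and 4.10]. His proof of (a) runs through the relative positions of two curves, in thirteen cases with eighteen figures. I know of no other proof in that generality. Cao, Fujita and Murakami [CFM] recently proved a separation theorem for cluster monomials in arbitrary cluster algebras. For surfaces it applies to curves that correspond to cluster variables, so it does not cover closed curves.

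Parts (b) and (c) were known for:

- spheres with at most three boundary components and punctures in total [R2, Theorem 7.4 and Corollary 7.5];
- the once-punctured torus [R3], where (a) and (d) also follow;
- the four-punctured sphere [BMRV];
- the torus with one boundary component and one marked point [C].

The introduction of [C] gives this state of knowledge as of November 2026. It also records that the two exceptions in (b), which have $B(T)=0$, are necessary and were overlooked in [R2]. Reading and Stella [RS] construct universal geometric coefficients in all affine types.

### What is new

The proof is new. It never examines the relative position of two curves. One construction isolates a given non-closed curve from any finite set of curves (Section 3), and cutting the surface reduces closed curves to that case (Section 4). To my knowledge, (a) and (d) are new for once-punctured closed surfaces of genus at least two, and (b) and (c) are new for every surface not listed above.

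Several ideas are borrowed. Reading eliminates a curve from a relation by finding a coordinate in which it alone is positive, and does this for certain curves ending on the boundary [R2, Section 7]. The deductions in Section 5 follow his, but are proved here in full. The passage between arcs and curves is that of [FT, Definition 17.2]. High powers of Dehn twists were used to control shear coordinates, for a different purpose, by Yurikusa [Y]. No result of [R2] is used.

## 2. Background

**Surfaces.** The surface $S$ is compact, connected and oriented, and $M$ is a finite nonempty set of marked points meeting every boundary circle. Interior marked points are *punctures*. The other marked points cut $\partial S$ into *boundary segments*. As in [R2], we exclude spheres with at most three punctures, unpunctured discs with at most three marked points, and the once-punctured monogon.

Unless called tagged, arcs and triangulations are the ordinary (ideal) ones of [FST]. A *radius* is the repeated side of a self-folded triangle. We use elementary surface topology as in [FM].

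**Curves.** A *curve* is a simple curve in $S\setminus M$, up to isotopy. It is closed, or each of its ends lies on a boundary segment or spirals into a puncture. We discard the *trivial* curves. These are the curves contractible to a point or into a puncture, and the curves with both ends on $\partial S$ that can be pushed onto a portion of $\partial S$ containing at most one marked point.

A *noose* is a curve that has both ends on one boundary segment, or both ends spiralling into one puncture, and cuts out a disc whose only marked point is a puncture. All other curves are *allowable*.

Two allowable curves are *twins* if they differ only in the direction of the spiral at exactly one end. Every noose encloses a pair of twins, and every pair of twins is enclosed by a noose. Allowable curves are *compatible* if they are disjoint or twins.

**Shear coordinates.** Curves are always drawn taut, that is, without bigons with the arcs under consideration. Cutting $S$ along pairwise compatible arcs cuts a taut curve into *pieces*. Their isotopy classes do not change when the curve is tightened further with respect to a triangulation containing those arcs.

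Each time a curve passes through a triangle, it cuts off one corner. It *turns left* if that corner is on its left, and *turns right* otherwise.

Let $\gamma$ be an arc of a triangulation $T$, and suppose $\gamma$ is not a radius. Then $\gamma$ is the diagonal of a quadrilateral. From a crossing of $\nu$ with $\gamma$ we can follow $\nu$ in two directions. The crossing is a *left crossing* if the first turn is left in both directions, and a *right crossing* if it is right in both. Let $l_\gamma(T,\nu)$ and $r_\gamma(T,\nu)$ count these crossings. By definition,
$$b_\gamma(T,\nu)=l_\gamma(T,\nu)-r_\gamma(T,\nu).$$

For tagged triangulations we need only the following form of the definition [FT, Section 13]. The functions $b_\gamma(T,\cdot)$ with $T\in\mathcal T$ and $\gamma\in T$, which we call *shear functions*, are exactly the functions
$$\nu\mapsto b_\delta(T^\circ,\sigma\nu).$$
Here $T^\circ$ is an ordinary triangulation, $\delta\in T^\circ$ is not a radius, and $\sigma$ reverses all spirals at some set of punctures. On a once-punctured closed surface, $\sigma$ must be the identity.

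A left crossing and a right crossing lie on passages that join different pairs of opposite sides of the quadrilateral. Such passages intersect. So disjoint curves are never separated, and a single curve cannot have crossings of both kinds:
$$l_\gamma=[b_\gamma]_+,\qquad r_\gamma=[-b_\gamma]_+. \tag{1}$$

## 3. Isolating a non-closed curve

**Lemma 3.** *Let $\Lambda$ be a finite set of allowable curves, and let $\lambda\in\Lambda$ be non-closed. There is a function $f$, equal to a shear function or its negative, with $f(\lambda)=1$ and $f(\nu)\le0$ for all other $\nu\in\Lambda$.*

**Proof.** *Step 1: the arc of $\lambda$.* If both ends of $\lambda$ spiral into the same puncture, they do so in the same direction, since $\lambda$ is simple. So we may assume that each spiral of $\lambda$, followed inwards, has its puncture on the left. To arrange this, reverse the spirals of all curves at suitable punctures. On a once-punctured closed surface, reverse the orientation of $S$ instead if necessary; this negates every shear function.

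Replace each spiral of $\lambda$ by an endpoint at its puncture. Slide each end on $\partial S$ to the nearest marked point on its left, as seen when approaching that end. The result is an arc $\alpha$, because $\lambda$ is simple and nontrivial.

Conversely, $\lambda$ leaves the midpoint of $\alpha$ on each side and circles the endpoint of $\alpha$ on its left, forever or until it hits $\partial S$. Hence $b_\alpha(T,\lambda)=1$ whenever $\alpha\in T$ is not a radius.

Cut $S$ along $\alpha$ to get a surface $S_\alpha$ with two new boundary segments $\alpha_1,\alpha_2$. Stand on $\alpha_i$, face into $S_\alpha$, and walk to the left along the boundary. If you reach a boundary segment $s_j$ of $S$, stop at its far end. Call the route the *track* of $\alpha_i$. It is a *chain* if the walk stops, and a *circle* otherwise. Up to numbering, the tracks and a thin neighbourhood $U$ of $\alpha$ in $S$ are as follows.

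| Endpoints of $\alpha$ | Track of $\alpha_1$ | Track of $\alpha_2$ | $U$ |
|---|---|---|---|
| two boundary points | $\alpha_1s_1$ | $\alpha_2s_2$ | disc |
| a boundary point and a puncture | $\alpha_1s_1$ | $\alpha_2\alpha_1s_1$ | once-punctured disc |
| one boundary point (loop) | $\alpha_1s_1$ | circle $\alpha_2$ | annulus |
| two punctures | circle $\alpha_1\alpha_2$ | the same circle | twice-punctured disc |
| one puncture (loop) | circle $\alpha_1$ | circle $\alpha_2$ | once-punctured annulus |

An oriented piece of a curve, starting on $\alpha_i$, is *leftward* if it is homotopic in $S_\alpha$ to an initial part of this walk.

*Step 2: the triangulation.* We find a triangulation $T\ni\alpha$ in which $\alpha$ is not a radius and the pieces of the curves in $\Lambda$ satisfy:

> $(*)$ If a piece starts on $\alpha_i$ and its first turn is left, then it is leftward.

Write $\Delta_i$ for the triangle with base $\alpha_i$. If the track of $\alpha_i$ is a chain, take the far end of the chain as the apex of $\Delta_i$, and draw the sides of $\Delta_i$ alongside the chain. These sides are arcs or boundary segments, because $\alpha$ is not isotopic to a boundary segment and $S$ is not a once-punctured monogon. The left side of $\Delta_i$ either is the segment $s_j$ or, in the second row, cuts off only $\Delta_1$. So $(*)$ holds for $\alpha_i$.

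Complete $\alpha$ and these arcs to a triangulation $T_1$. Only in the fourth row can $\alpha$ be a radius. If it is, flip the loop around it.

Let $D$ be the product of left Dehn twists in collars of the circular tracks, one twist for each circle. It fixes $\alpha$ and the triangles drawn along chains. We show that $T=D^N(T_1)$ satisfies $(*)$ for large $N$.

Suppose the track of $\alpha_i$ is a circle $C$. Let $X$ be the component of $S_\alpha$ containing $C$, with its punctures deleted. It is not a disc with at most one puncture, because $\lambda$ is neither trivial nor a noose and $S$ is not a sphere with at most three punctures.

In the universal cover $\widetilde X$, fix a lift of $\alpha_i$. It lies on a boundary line $\widetilde C$. Lift $\Delta_i$, and the pieces starting on $\alpha_i$, so that they start on this lift. Let $g$ be the deck transformation that shifts $\widetilde C$ one period to the left.

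The apex of the lifted triangle is not on $\widetilde C$. Otherwise one of its sides would cut off a triangulated polygon along $\widetilde C$. Some triangle of that polygon would have two sides on $\widetilde C$, making $\alpha$ a radius. So the apex belongs to $K$, where $K$ is another boundary line or a lift of a puncture.

As $N\to\infty$, the apex in $D^N(T_1)$ tends to the left end of $\widetilde C$:

- If $X$ is an unpunctured annulus, then $\widetilde X$ is a strip. Each twist in $X$ moves the apex one period to the left along the opposite edge.
- Otherwise, give $X$ a hyperbolic metric with geodesic boundary and cusps. The lift of $D$ that fixes $\widetilde C$ pointwise agrees with $g$ outside the lifted collars, so the new apex lies in $g^NK$. The map $g$ is a hyperbolic translation along $\widetilde C$, and the closure of $K$ misses its fixed points. Hence $g^NK$ converges to the left end of $\widetilde C$.

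A piece that is not leftward has a lift that does not end on $\widetilde C$ to the left of the base. For large $N$ it therefore ends to the right of the apex, so its first turn is right. The pieces fall into finitely many isotopy classes, since a spiral eventually repeats the same pieces. So one $N$ works for all of them, and $(*)$ holds.

*Step 3: following a curve.* Suppose $\nu\in\Lambda$ has $b_\alpha(T,\nu)>0$. By (1), $\nu$ has a left crossing $x$ with $\alpha$ and no right crossing. We show that $\nu=\lambda$.

The reverse of a leftward piece is not leftward, since it runs to the right along a chain or along a line $\widetilde C$. Now follow $\nu$ from $x$ in either direction. The first piece is leftward by $(*)$. Suppose a leftward piece ends at a crossing $y$. Going back along it from $y$, the first turn is right, by $(*)$. Since $y$ is not a right crossing, the next piece begins with a left turn, so it too is leftward.

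Thus every piece of $\nu$, oriented away from $x$, is leftward. In particular $\nu$ is not closed, for otherwise some piece would be leftward in both directions. Pushing all the pieces against the tracks moves $\nu$ into $U$. Each end of $\nu$ then spirals into an endpoint of $\alpha$ or lies on $\partial S$ next to an end of $\lambda$.

In each of the five surfaces $U$ of the table, a simple curve with such ends is trivial, or a noose, or equal to $\lambda$ up to the directions of its spirals. Since $\nu$ is allowable, the last alternative holds. Its spirals consist of leftward pieces, so they have their punctures on the left. Hence $\nu=\lambda$, and $f=b_\alpha(T,\cdot)$ is as required. ∎

## 4. Proof of Theorem 2

Let $w$ be balanced. If a non-closed curve $\lambda$ lay in its support, Lemma 3 would give
$$0=\sum_\nu w(\nu)[f(\nu)]_+=w(\lambda),$$
a contradiction. So:

> $(\dagger)$ On any marked surface, a balanced weighting is supported on closed curves.

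Suppose $w\neq0$. Let $A$ be a set of pairwise compatible arcs, possibly empty, that is maximal subject to being disjoint from some curve in the support of $w$. Let $\lambda$ be such a curve. Cut $S$ along $A$, and let $Y$ be the component containing $\lambda$. It is a marked surface, since none of the excluded surfaces contains a nontrivial closed curve.

*Claim: $Y$ has no punctures, and $\lambda$ is the only curve of the support contained in $Y$.*

Let $\nu\subset Y$ be a curve of the support, and let $m$ be any marked point of $Y$. Draw a simple loop that goes from $m$ towards $\nu$, once around alongside $\nu$, and back. It is disjoint from $\nu$, so by maximality of $A$ it is not an arc of $Y$. It does not bound an unpunctured monogon, since $\nu$ is nontrivial. It is therefore isotopic to a boundary segment of $Y$. So $m$ lies on a boundary circle of $Y$, and $\nu$ is parallel to that circle. As $m$ and $\nu$ were arbitrary, the claim follows.

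Every other curve of the support meets $Y$ in finitely many pieces with both ends on $\partial Y$. Discard the pieces that cut off a single corner. They always turn the same way, so they have no left or right crossings. The remaining pieces are allowable curves of $Y$, because $Y$ has no punctures. Give each the weight of the curve it came from, add the weights of isotopic pieces, and give $\lambda$ the weight $w(\lambda)$. This defines a weighting $w'$ on $Y$.

Any triangulation $T'$ of $Y$ extends to a triangulation $T\supseteq A$ of $S$. An arc $\gamma\in T'$ is the diagonal of the same quadrilateral in both. Counting crossings piece by piece and using (1), we get
$$\sum_\mu w'(\mu)\,l_\gamma(T',\mu)=\sum_\nu w(\nu)\,l_\gamma(T,\nu)=0,$$
and likewise for $r_\gamma$. So $w'$ is balanced.

By $(\dagger)$ applied to $Y$, the weighting $w'$ is supported on $\lambda$ alone. Since $w(\lambda)\ne0$, the curve $\lambda$ has no left or right crossing with any arc of $T'$. It therefore turns the same way in every triangle, and so encircles a puncture. This is impossible. ∎

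## 5. Proof of Theorem 1

We use three foundational facts.

**(F1)** [FST, Proposition 7.10]. The set $\mathcal T$ is a single equivalence class under flips.

**(F2)** [FT, Theorem 13.5]. If $T'$ is obtained from $T$ by flipping $\gamma$ to $\gamma'$, then $B(T')$ is the mutation of $B(T)=(B_{\gamma\delta})$ at $\gamma$. For every curve, the vectors $\mathbf a=\mathbf b(T,\lambda)$ and $\mathbf a'=\mathbf b(T',\lambda)$ satisfy
$$a'_{\gamma'}=-a_\gamma,\qquad a'_\delta=a_\delta+[B_{\gamma\delta}]_+[a_\gamma]_+-[-B_{\gamma\delta}]_+[-a_\gamma]_+\quad(\delta\ne\gamma). \tag{2}$$

**(F3)** [FT, Theorem 13.6], after W. Thurston. Every vector in $\mathbb Z^{T_0}$ is a sum of shear vectors of pairwise disjoint curves, with nooses and repetitions allowed.

We first replace the nooses in (F3) by twins.

**Lemma 4.** *Compatible curves are not separated. Every vector in $\mathbb Z^{T_0}$ equals $\mathbf b(T_0,v)$ for a nonnegative integer weighting $v$ supported on pairwise compatible curves.*

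**Proof.** Let a noose $\mu$ enclose a puncture $p$ and twins $\lambda',\lambda''$. Take a triangulation with $k$ corners at $p$, and record left and right turns by $\mathsf L$ and $\mathsf R$. Followed towards $p$, the three curves share a sequence of turns $W$ until the twins diverge, in a triangle entered through the side opposite $p$. Their full sequences are
$$W\,\mathsf{RLLL}\cdots,\qquad W\,\mathsf{LRRR}\cdots,\qquad W\,\mathsf R\,\mathsf L^{k-1}\,\mathsf R\,\overline W,$$
where $\overline W$ retraces $W$. Read from its other end, the noose begins $W\,\mathsf L\,\mathsf R^{k-1}$.

Left and right crossings occur exactly where the letter changes. Hence, for every $\gamma$ that is not a radius,
$$l_\gamma(\mu)=l_\gamma(\lambda')+l_\gamma(\lambda''),\qquad r_\gamma(\mu)=r_\gamma(\lambda')+r_\gamma(\lambda'').$$
(When $k=1$, the last change of letter of each twin occurs at a radius.) Reversing spirals takes a noose and its twins to a noose and its twins, so this covers all shear functions.

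By (1) applied to $\mu$, twins are not separated. We saw in Section 2 that disjoint curves are not separated either.

The identities also give $\mathbf b(T_0,\mu)=\mathbf b(T_0,\lambda')+\mathbf b(T_0,\lambda'')$. In (F3), replace every noose by its twins, drawn inside its disc. The resulting curves are pairwise compatible, since the twins are the only allowable curves in that disc. ∎

Call a weighting $u$ *aligned* if it is nonnegative and no two curves of its support are separated. Then
$$[\pm b_\gamma(T,u)]_+=\sum_\lambda u(\lambda)\,[\pm b_\gamma(T,\lambda)]_+ \tag{3}$$
for all $T\in\mathcal T$ and $\gamma\in T$. Consequently the vectors $\mathbf b(T,u)$ also transform by the rule (2).

**Lemma 5.** *If $u$ and $v$ are aligned and $\mathbf b(T_0,u)=\mathbf b(T_0,v)$, then $u=v$.*

**Proof.** By (2) and (F1), $\mathbf b(T,u)=\mathbf b(T,v)$ for all $T\in\mathcal T$. By (3), $u-v$ is balanced. Apply Theorem 2. ∎

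### Part (a)

Suppose the allowable curves $\lambda$ and $\nu$ are not separated. Then the weighting $\lambda+\nu$ is aligned. Lemma 4 gives an aligned weighting $v$ with the same shear vector, supported on pairwise compatible curves. By Lemma 5, $v=\lambda+\nu$. So $\lambda$ and $\nu$ are compatible. ∎

### Part (b)

We first check that $B(T)$ has no zero row, apart from the two exceptions. By the definition of $B(T)$ in [FST], each row is the row of a non-radius arc $\gamma$ in an ordinary triangulation. Let $e_1,e_2,e_3,e_4$ be the sides of its quadrilateral, in cyclic order. For a non-radius arc $\delta$, the entry $B_{\gamma\delta}$ is, up to sign, the number of occurrences of $\delta$ among $e_1,e_3$ minus the number among $e_2,e_4$.

If the row vanishes, each $e_j$ is therefore a boundary segment or is glued to an adjacent side. (For a radius this is automatic.) The quadrilateral is then all of $S$, with zero, one or two pairs of adjacent sides glued. This gives the unpunctured quadrilateral, the once-punctured digon, or the excluded thrice-punctured sphere.

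Now suppose $\mathbf b(T,w)=0$ for all $T\in\mathcal T$. Fix $T$ and $\gamma\in T$. Since $b_\gamma(T,w)=0$, the two sums $\sum_\lambda w(\lambda)[\pm b_\gamma(T,\lambda)]_+$ have a common value $P$. Summing (2) with weights $w$ gives $B_{\gamma\delta}P=0$ for all $\delta$. So $P=0$. Thus $w$ is balanced, and $w=0$ by Theorem 2. ∎

### Part (c)

We recall the terminology of [R1]. The *mutation maps* of $B=B(T_0)$ are the composites of the maps (2) along sequences of flips starting at $T_0$. A finite formal sum $\sum c_i\mathbf v_i$ is a *$B$-coherent relation* if $\sum c_i[\pm\eta(\mathbf v_i)]_+=0$, coordinatewise, for both signs and every mutation map $\eta$.

A family $(\mathbf v_i)$ is an *$R$-basis* for $B$ if it admits no nontrivial $B$-coherent relation over $R$, and every $\mathbf a\in R^{T_0}$ has a $B$-coherent relation $\mathbf a-\sum c_i\mathbf v_i$ over $R$. The basis is *positive* if these $c_i$ can be taken nonnegative. The $R$-bases are exactly the systems of universal geometric coefficients over $R$ [R1, Theorem 4.4].

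By (F1) and (F2), a $B$-coherent relation among the vectors $\mathbf b(T_0,\lambda)$ is a balanced weighting. It is trivial by Theorem 2.

Given $\mathbf a\in R^{T_0}$, clear denominators and apply Lemma 4. This gives an aligned $R$-valued weighting $v$ with $\mathbf a=\mathbf b(T_0,v)$. The mutation maps send $\mathbf a$ to the vectors $\mathbf b(T,v)$. So (3) says that $\mathbf a-\sum_\lambda v(\lambda)\mathbf b(T_0,\lambda)$ is $B$-coherent. ∎

### Part (d)

We use two general facts about the mutation fan $\mathcal F_B$ [R1, Theorem 5.13 and Proposition 5.30]. It is a fan. A set lies in one of its cones if and only if no mutation map sends two of its elements to vectors with strictly opposite signs in some coordinate. By (F1), (F2), Lemma 4 and part (a), the shear vectors of a set of allowable curves thus lie in a common cone of $\mathcal F_B$ if and only if the curves are pairwise compatible.

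For a pairwise compatible set $\Lambda$, let $C_\Lambda$ be the cone spanned by the vectors $\mathbf b(T_0,\lambda)$ with $\lambda\in\Lambda$. By Lemma 5, a vector has at most one expression as a nonnegative combination of shear vectors of pairwise compatible curves. So the cones $C_\Lambda$ are simplicial and $C_\Lambda\cap C_{\Lambda'}=C_{\Lambda\cap\Lambda'}$. They form a rational fan, and each lies in a cone of $\mathcal F_B$.

Such a fan is the *rational part* of $\mathcal F_B$ if each cone $F$ of $\mathcal F_B$ contains a largest $C_\Lambda$, and this $C_\Lambda$ contains every rational point of $F$. Let $\Lambda$ consist of all allowable curves whose shear vectors lie in $F$. These are pairwise compatible, so $C_\Lambda$ is the largest of our cones inside $F$.

Let $\mathbf a\in F$ be rational. By Lemma 4 it is a combination, with strictly positive coefficients, of the shear vectors of a pairwise compatible set $\Lambda'$. These vectors lie in some cone $F'$ of $\mathcal F_B$. The face $F\cap F'$ of $F'$ contains $\mathbf a$, so it contains each of them. Hence $\Lambda'\subseteq\Lambda$ and $\mathbf a\in C_\Lambda$. ∎
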